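\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tH}{\tilde{\mathcal H}}
\newcommand{\tW}{\tilde W}
\newcommand{\cX}{\mathcal X}
\newcommand{\kk}{\mathbf k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\def\i{^{-1}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\D{\Delta}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Traces of $0$-Hecke algebras]{Traces and representations of $0$-Hecke algebras of arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tH$ be the $0$-Hecke algebra, or a pro-$p$ Hecke algebra with parameter $q=0$, of an arbitrary Coxeter group of finite rank. We determine the kernel and the image of the trace map on the cocenter of $\tH$, and we describe the Grothendieck group of finite dimensional modules by means of a family of virtually abelian groups. In characteristic $p$, an element is traceless exactly when one of its $p^n$-th powers is a sum of commutators. We deduce that the He--Nie criterion for supersingular modules holds for every Coxeter group.
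\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Hecke algebras with parameter $q=0$ arise when a group with a $BN$-pair is represented in its defining characteristic. Reductive $p$-adic groups lead to affine Weyl groups. For these, the simple modules are known through the work of Abe \cite{A}, Ollivier \cite{O} and Vign\'eras \cite{V3}. Kac--Moody groups lead to Coxeter groups that are in general neither finite nor affine.

He and Nie approached the affine case through the cocenter, first for $0$-Hecke algebras \cite{HN1} and then for pro-$p$ Hecke algebras \cite{HN2}. The finite case goes back to \cite{He15}. They found a basis of the Grothendieck group made of induced modules, and they recognized the supersingular modules by the vanishing of their characters on a part of the cocenter. They also observed that the trace map is not injective, and \cite[Corollary 3.7]{HN1} exhibits elements of its kernel.

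\subsection{} In this paper we remove the restriction on the Coxeter group, and we determine both the kernel and the image of the trace map. The arguments of \cite{HN1,HN2} use the translation lattice and induction from Levi subalgebras. We work instead with convex hulls of periodic minimal galleries.

Let $(W,S)$ be any Coxeter system with $S$ finite. Let $\tH$ be a pro-$p$ Hecke algebra with $q=0$ of an extension $\tW(1)$ of $W\rtimes\Omega$ by a finite abelian group $Z$, over an algebraically closed field $\kk$ of characteristic $p\ge 0$ (see \S\ref{setup}). The $0$-Hecke algebra is the case $Z=1$, $T_s^2=-T_s$. For an algebra $A$, let $R(A)$ be the Grothendieck group of finite dimensional right $A$-modules.

A \emph{standard pair} $(y,K)$ consists of a straight element $y$ and a subset $K\subseteq S$, with $W_K$ finite, whose simple roots are permuted by $y$. The standard pairs are grouped into a set $\aleph$ of \emph{strata}. To a stratum $\s$ we attach a finitely generated virtually abelian group $G_\s$, a direct factor $A_\s$ of $\kk[G_\s]$, and an exact functor $r_\s$ from finite dimensional $\tH$-modules to finite dimensional $A_\s$-modules. In the other direction, each finite dimensional $A_\s$-module $\rho$ gives a finite dimensional \emph{standard module} $\pi_{\s,\rho}$ of $\tH$.

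\begin{thm}\label{A}
The map
$$r=(r_\s): R(\tH)\longrightarrow\prod_{\s\in\aleph}R(A_\s)$$
is injective, and its image contains $\bigoplus_\s R(A_\s)$. The modules $\pi_{\s,\rho}$, with $\s\in\aleph$ and $\rho$ simple, form a $\ZZ$-basis of the preimage of this direct sum.
\end{thm}

If $W$ is affine, then $\aleph$ is finite and we obtain a basis of the whole of $R(\tH)$, as in \cite[Theorem 0.2]{HN1} and \cite{HN2}. For $0$-Hecke algebras, the standard modules span only when every component of $W$ is finite or affine (Proposition \ref{dich}). In general one cannot expect a list of the simple modules. For instance, the $0$-Hecke algebra of $\ZZ/2*\ZZ/2*\ZZ/2$ is freely generated by three idempotents.

\subsection{} The standard modules nevertheless suffice to control the trace map. Each $G_\s$ contains a subsemigroup $G_\s^+$ of \emph{positive} elements (\S\ref{chains}). Let $A_\s^+$ be the span of its image in $A_\s$. The following is a trace Paley--Wiener theorem for $\tH$.

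\begin{thm}\label{B}
An additive map $F:R(\tH)\to\kk$ equals $\Tr(h,-)$ for some $h\in\tH$ if and only if
$$F=\sum_{\s\in\aleph}\Tr(f_\s,r_\s(-))$$
with $f_\s\in A_\s^+$, almost all zero. The form $\Tr(f_\s,-)$ on $R(A_\s)$ is determined by the values of $F$ on the standard modules.
\end{thm}

We call $h\in\tH$ \emph{traceless} if its trace on every finite dimensional module is zero. A \emph{monomial} is an element $ae_\chi T_w$, where $a\in\kk$, $w\in\tW(1)$ and $e_\chi$ is a primitive idempotent of $\kk[Z]$.

\begin{thm}\label{C}
(1) If $p=0$, the traceless elements are spanned by the differences $m-m'$ of monomials such that $m^n-m'^{\,n}\in[\tH,\tH]$ for $n\gg0$.

(2) If $p>0$, then $h\in\tH$ is traceless if and only if $h^{p^n}\in[\tH,\tH]$ for some $n$.
\end{thm}

Part (2) is the statement of Brauer's theorem for finite dimensional algebras. It applies in particular to the mod $p$ pro-$p$ Iwahori--Hecke algebra of any reductive $p$-adic group. For $0$-Hecke algebras, Corollary \ref{basis} gives an explicit basis of the cocenter modulo the kernel of the trace map.

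\subsection{} Let $\iota$ be the involution of \S\ref{setup}. We call a finite dimensional simple module \emph{supersingular} if $T_w$ and ${}^\iota T_w$ annihilate it for $\ell(w)\gg0$. For affine $W$ this is the usual notion (see the remark after Proposition \ref{rigid}).

\begin{thm}\label{D}
(1) An element $\pi\in R(\tH)\otimes\kk$ is a linear combination of supersingular modules if and only if $\Tr(t_{y,K},\pi)=\Tr({}^\iota t_{y,K},\pi)=0$ for all standard pairs $(y,K)$ with $\ell(y)>0$.

(2) A finite dimensional simple module is supersingular if and only if $T_y$ and ${}^\iota T_y$ are nilpotent on it for all straight $y$ with $\ell(y)>0$.
\end{thm}

Here $t_{y,K}$ is a normalization of $T_{w_Ky}$, where $w_K$ is the longest element of $W_K$ (see \S\ref{std}). For affine $W$, part (1) is the criterion of \cite[Theorem 0.3]{HN1} and \cite{HN2}.

\subsection{} Let us compare this with what is known for $q\neq0$. The image of the trace map of an affine Hecke algebra was found by Ciubotaru and He \cite{CH}. Recently He \cite{He26} described the kernel for $p$-adic groups away from the defining characteristic, and the kernel on the compact cocenter of affine Hecke algebras with arbitrary nonzero parameters. For Kac--Moody Weyl groups and generic invertible $q$, He and Schremmer \cite{HS} proved the basis theorem for the cocenter. They separate conjugacy classes by renormalized orbital integrals and by traces of infinite dimensional bimodules attached to straight elements. These results do not cover $q=0$.

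To our knowledge, all four theorems are new outside finite and affine type. In affine type, Theorems \ref{B} and \ref{C} complete the character computations of \cite{HN1,HN2}. We do not give a basis of the full cocenter, only a description of the quotient that characters detect.

\subsection{} Several ideas come from earlier work. Standard pairs, the use of high powers of $T_w$ and the triangularity argument are those of \cite{HN1}. The division of the roots by their behaviour along the powers of an element is due to Krammer \cite{Kr}. Normal forms involving straight elements in general Coxeter groups are due to Marquis \cite{Ma}; we use a direct argument with Demazure powers in their place. Folded galleries and orientations appear in \cite{Ra,Sc}, and $0$-Hecke modules on convex subsets of the weak order in \cite{JKLO,DS}. Lemma \ref{shift} adapts the relation between shift equivalence and dimension groups in symbolic dynamics \cite[Chapter 7]{LM}; see \cite{ABK} for a related notion of conjugacy in semigroups.

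\subsection{} Section 1 fixes the notation and collects some lemmas. Section 2 treats the geometry of standard pairs. In Section 3 we define $r_\s$ and $\pi_{\s,\rho}$ and reduce all characters to those of the groups $G_\s$. Theorem \ref{A} is proved in Section 4, and the other theorems in Section 5.

\section{Preliminary}

\subsection{}\label{setup} Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Omega$ be a finitely generated virtually abelian group acting on $(W,S)$. Put $\tW=W\rtimes\Omega$ and fix an extension
$$1\to Z\to\tW(1)\to\tW\to1$$
with $Z$ finite abelian. We write $S(1)$ and $\Omega(1)$ for the preimages of $S$ and $\Omega$. The length function $\ell$ is extended to $\tW(1)$ so as to vanish on $\Omega(1)$.

Choose $c_s\in\kk[Z]$ for $s\in S(1)$ such that $c_{sz}=c_sz$ for $z\in Z$, and $c_{xsx\i}=xc_sx\i$ whenever $x\in\tW(1)$ and $xsx\i\in S(1)$. The algebra $\tH$ has a basis $\{T_w;\ w\in\tW(1)\}$ with
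$$T_wT_{w'}=T_{ww'}\ \text{ if }\ell(ww')=\ell(w)+\ell(w'),\qquad T_s^2=c_sT_s\ \text{ for }s\in S(1).$$
See \cite{V1}, \cite{Sc} and \cite[\S1.2]{HN2}. We identify $z\in Z$ with $T_z$. If $\ell(xs)<\ell(x)$, then $T_xT_s=T_xc_s$. The involution $T_w\mapsto(-q)^{\ell(w)}T_{w\i}\i$ of the generic algebra specializes to an involution $\iota$ of $\tH$, which sends $T_s$ to $c_s-T_s$ and fixes $T_\tau$ for $\tau\in\Omega(1)$.

We assume that $\sharp Z$ is invertible in $\kk$, and write $e_\chi$ for the idempotent of a character $\chi$ of $Z$. This loses nothing. Indeed, if $p>0$ and $Z_p$ is the Sylow $p$-subgroup of $Z$, then the elements $z-1$ with $z\in Z_p$ generate a nilpotent ideal, and the quotient is the algebra attached to $\tW(1)/Z_p$. Passing to this quotient affects neither the simple modules nor the condition in Theorem \ref{C}(2).

\subsection{}\label{dem} Let $*$ be the Demazure product on $\tW$. Then $T_xT_{x'}\in\kk[Z]T_{x''}$ for any lift $x''$ of $x*x'$. Moreover $x*x'=ux'$ for some $u$ with $\ell(ux')=\ell(u)+\ell(x')$.

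We write $h\equiv h'$ if $h-h'\in[\tH,\tH]$. We use two standard facts, valid for every $\kk$-algebra. The characters of the finite dimensional simple modules are linearly independent. If $p>0$, then $h\mapsto h^p$ induces an additive map on the cocenter, and $\Tr(h^p,V)=\Tr(h,V)^p$.

\subsection{}\label{roots} The group $\tW(1)$ acts, through $\tW$, on the geometric representation $E=\bigoplus_{s\in S}\RR\a_s$. Let $B$ be the invariant form with $B(\a_s,\a_s)=1$, and let $\Phi\supseteq\Phi^+$ be the sets of roots and of positive roots. For $K\subseteq S$ put $\D_K=\{\a_s;\ s\in K\}$. Put $I(x)=\{\a\in\Phi^+;\ x\a<0\}$. By \S\ref{dem},
\begin{equation}\label{suffix}
I(x')\subseteq I(x*x').
\end{equation}

Let $C\subseteq E^*$ be the open fundamental chamber and let $U$ be the interior of the Tits cone. This is a convex cone containing all the chambers. The walls are locally finite in $U$, two points of $U$ are separated by finitely many walls, and the stabilizer in $W$ of a point of $U$ is a finite parabolic subgroup \cite[\S2.6]{AB}. For $x\in\tW(1)$, we say that a root is positive or negative \emph{at $x$} according to its sign on $xC$. A gallery from $x$ to $x'$ means a gallery from $xC$ to $x'C$.

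We need the following two results.

(a) (Dyer \cite{Dy}.) Let $W_\D$ be generated by the reflections $s_\a$ for $\a\in\D\subseteq\Phi^+$. Its set of roots is $\Phi_\D=W_\D\D$. Put $\Phi_\D^+=\Phi_\D\cap\Phi^+$. If $s_\a$ permutes $\Phi_\D^+\smallsetminus\{\a\}$ for every $\a\in\D$, then $\D$ is the canonical simple system of $W_\D$. In particular, each root of $\Phi^+_\D$ is then a nonnegative combination of $\D$.

(b) (Brink--Howlett \cite{BH}.) Say that $\a\in\Phi^+$ dominates $\b\in\Phi^+$ if $\b$ is negative on every chamber on which $\a$ is negative. Only finitely many positive roots dominate no other positive root.

The next lemma is known (compare \cite{Fu}). We include the short proof.

\begin{lem}\label{dom}
If $\a\neq\b$ are roots with $a=B(\a,\b)\ge1$, then $\a-\b$ has no zero on $U$.
\end{lem}

\begin{proof}
Define $\g_j$ for $j\in\ZZ$ by $\g_0=\a$, $\g_1=\b$ and $\g_{j+1}+\g_{j-1}=2a\g_j$. These are distinct roots, and $s_\a\g_j=-\g_{-j}$. Suppose that $\a(v)=\b(v)=t$ with $v\in U$. If $t=0$, then infinitely many walls contain $v$. If $t\ne0$, the recursion shows that all $\g_j(v)$ have the sign of $t$, so infinitely many walls separate $v$ from $s_\a v$. Both cases are impossible.
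\end{proof}

\subsection{}\label{N} The image of $\tW(1)$ in $GL(E)$ is finitely generated. By Selberg's lemma we may fix a normal subgroup $N\supseteq Z$ of finite index in $\tW(1)$ whose image in $GL(E)$ is torsion-free and whose image in $\Omega$ is abelian. It has finitely many orbits on $\Phi$.

If $n\in N$ and $n\b\neq\pm\b$, then $s_\b s_{n\b}=(s_\b ns_\b)n\i$ is a nontrivial element of the image of $N$. So it has infinite order, and $|B(\b,n\b)|\ge1$.

\subsection{} Let $P$ be an $\tH$-module with an automorphism $\g$. We say that $m\in\tH$ \emph{represents} $(P,\g)$ if there is $u\in P$ such that
\begin{itemize}
\item[(i)] $um=\g u$;
\item[(ii)] $P=\bigcup_{n\ge0}\g^{-n}u\tH$;
\item[(iii)] if $uh=0$, then $m^nh=0$ for $n\gg0$.
\end{itemize}
In this case $m^j$ represents $(P,\g^j)$ for $j\ge1$. For a finite dimensional module $V$ put $V^m=\bigcap_nVm^n$. This is the part of $V$ on which $m$ is invertible.

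\begin{lem}\label{shift}
Suppose that $m$ represents $(P,\g)$.

(1) For $V$ finite dimensional, $\varphi\mapsto\varphi(u)$ is a bijection from $\Hom_{\tH}(P,V)$ to $V^m$. It carries $\varphi\mapsto\varphi\g$ to the action of $m$.

(2) If $m'$ also represents $(P,\g)$, then $m^n\equiv m'^{\,n}$ for $n\gg0$.
\end{lem}

\begin{proof}
(1) Put $u_n=\g^{-n}u$, so that $u_{n+1}m=u_n$. The vectors $v_n=\varphi(u_n)$ satisfy $v_{n+1}m=v_n$. Hence they lie in $V^m$ and are determined by $v_0$. Conversely, any $v_0\in V^m$ extends to such a sequence, and we set $\varphi(u_nh)=v_nh$. This is well defined: if $u_nh=0$, then $m^jh=0$ for some $j$, and $v_nh=v_{n+j}m^jh=0$. The last assertion follows from (i).

(2) Let $u'$ be the vector for $m'$. By (ii), there are $j\ge0$ and $a,b\in\tH$ with $ua=\g^ju'$ and $u'b=\g^ju$. Then $ma-am'$ and $ab-m^{2j}$ annihilate $u$, while $m'b-bm$ and $ba-m'^{\,2j}$ annihilate $u'$. By (iii), there is $l$ such that left multiplication by $m^l$ kills the first two elements and left multiplication by $m'^{\,l}$ kills the last two. For $i\ge l$ we get
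$$m^{l+i+2j}=m^{l+i}ab=m^lam'^{\,i}b\equiv m'^{\,i}bm^la=m'^{\,l+i}ba=m'^{\,l+i+2j}.\qedhere$$
\end{proof}

\section{Standard pairs}

\subsection{}\label{cell} An element $y\in\tW(1)$ is \emph{straight} if $\ell(y^n)=n\ell(y)$ for all $n\ge0$. The chambers $y^jC$, $j\in\ZZ$, then lie in order on a minimal gallery. Let $\Psi=\Psi_y$ be the set of roots that are negative at $y^j$ for $j\ll0$ and positive at $y^j$ for $j\gg0$. Let $\Theta=\Theta_y$ be the set of roots that are positive at every $y^j$. Then
$$\Phi=\Psi\sqcup-\Psi\sqcup\Theta\sqcup-\Theta.$$
Both sets are $y$-stable, and no root of $\Psi$ is fixed by a positive power of $y$. The \emph{cell} of $y$ is
$$\cX=\{x\in\tW(1);\ \text{every root of $\Theta$ is positive at $x$}\}.$$
A minimal gallery between two elements of $\cX$ stays in $\cX$.

Let $x\in\cX$ and $\b\in\Psi$. The roots $y^{-j}\b$ are distinct, and only finitely many walls separate $x$ from $1$. Hence

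(a) $\b$ is negative at $y^jx$ for $j\ll0$ and positive at $y^jx$ for $j\gg0$.

\subsection{}\label{chains} A \emph{chain} is a nonempty intersection of $\Psi$ with an $N$-orbit. There are finitely many chains. Let $\b\ne\b'$ belong to one chain. Then $|B(\b,\b')|\ge1$ by \S\ref{N}. The function $\b+\b'$ changes sign on $U$, so Lemma \ref{dom} excludes $B(\b,-\b')\ge1$. Thus $B(\b,\b')\ge1$, and $\b-\b'$ has constant sign on $U$.

So a chain is totally ordered, in the order in which the gallery of \S\ref{cell} crosses its walls. It is also stable under a power of $y$. We may therefore enumerate it as $(\b_i)_{i\in\ZZ}$, with $\b_i>\b_{i+1}$ on $U$. For each $x\in\tW(1)$ there is an integer $i(x)$ such that $\b_i$ is positive at $x$ exactly when $i\le i(x)$. For $x\in\cX$, the chamber $xC$ is determined by these integers, one for each chain.

Let $\hat G$ be the stabilizer of $(\Psi,\Theta)$ in $\tW(1)$. An element $g\in\hat G\cap N$ preserves each chain and its order. So it acts on the chain by $\b_i\mapsto\b_{i+d}$, and $i(gx)=i(x)+d$. We call $d$ the \emph{shift} of $g$ on that chain. We call $g\in\hat G$ \emph{positive} if some (equivalently, every) power $g^n\in N$ with $n\ge1$ has positive shift on every chain. The element $y$ is positive. If $\Psi=\emptyset$, every element of $\hat G$ is positive.

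\begin{lem}\label{va}
The group $\hat G$ is finitely generated and virtually abelian.
\end{lem}

\begin{proof}
The shifts define a homomorphism from $\hat G\cap N$ to a lattice. Its kernel fixes $C$, so it lies in $\Omega(1)$ and is finitely generated. A commutator in $\hat G\cap N$ lies in this kernel and has trivial image in $\Omega$, so it lies in $Z$. Thus $\hat G\cap N$ is finitely generated and has finite commutator subgroup. The center of such a group has finite index.
\end{proof}

\subsection{} A \emph{standard pair} $(y,K)$ consists of a straight element $y$ and a subset $K\subseteq S$ such that $W_K$ is finite and $y\D_K=\D_K$. We put
$$\s(y,K)=(\Psi_y,\Theta_y,\D_K).$$
A \emph{frame} is a $\tW(1)$-translate of such a triple, and a \emph{stratum} is a $\tW(1)$-orbit of frames. We use the same letter for a stratum and for a chosen frame in it.

A frame $\s=(\Psi,\Theta,\D)$ has a cell $\cX_\s$ and chains, defined as above. We put $\Phi_\D^+=\Phi_\D\cap\Theta$. Let $G_\s$ be the stabilizer of $\s$ in $\tW(1)$, and let $G_\s^+$ be its set of positive elements. The set $G^+_\s$ is stable under conjugation by $G_\s$ and under multiplication by $Z$. The \emph{size} of $\s$ is the pair (number of chains, $\sharp\D$). Sizes are ordered lexicographically and take finitely many values.

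Let $y$ be straight. We call $\a\in\Theta_y$ \emph{bounding} if $\a=x\a_s$ for some $x$ in the cell and some $s\in S$. If $(y,K)$ is a standard pair, the roots of $\D_K$ are bounding.

\begin{prop}\label{straight}
Let $y$ be straight, and let $\D$ be a finite $y$-stable set of bounding roots.

(1) The group $W_\D$ stabilizes $\Psi$ and $\Theta\smallsetminus\Phi_\D$. We have $\Phi_\D\cap\Phi^+=\Phi_\D\cap\Theta$, and $\D$ is the canonical simple system of $W_\D$.

(2) Assume that $W_\D$ is finite. Let $g\in\hat G$ be positive with $g\D=\D$. Then there are $x\in\cX$ and $K\subseteq S$ such that $(x\i gx,K)$ is a standard pair and $x\,\s(x\i gx,K)=(\Psi,\Theta,\D)$.
\end{prop}

\begin{proof}
(1) Choose $n\ge1$ such that $y^n$ fixes $\D$ pointwise. Then $y^n$ fixes the span of $\D$. So this span does not meet $\Psi$, and $\Phi_\D\subseteq\pm\Theta$.

Let $\a=x\a_s\in\D$ with $x\in\cX$. For every $j$, the reflection $s_\a$ sends $y^{nj}xC$ to the adjacent chamber $y^{nj}xsC$. Hence, for $\b\neq\pm\a$, the roots $\b$ and $s_\a\b$ have the same sign at every $y^{nj}x$. By \S\ref{cell}(a), $s_\a$ stabilizes $\Psi$ and $\Theta\smallsetminus\{\a\}$. Now apply \S\ref{roots}(a).

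(2) Choose $l\ge1$ with $g^l\in N$, and choose $v\in C$. Put
$$v_0=\sum_{u\in W_\D}uv,\qquad v_1=\sum_{j=0}^{l-1}g^jv_0.$$
Both points lie in $U$ and are fixed by $W_\D$. By (1), every root of $\Theta\smallsetminus\Phi_\D$ is positive on $v_1$. For $\b\in\Psi$, the root $g^{-l}\b$ precedes $\b$ in its chain. Therefore
\begin{equation}\label{mono}
\b(gv_1)-\b(v_1)=(g^{-l}\b-\b)(v_0)>0.
\end{equation}

Take a convex neighbourhood of $v_1$ in $U$ that meets only walls through $v_1$. No root of $\Psi$ lies in the span of $\D$. So the neighbourhood contains a $W_\D$-fixed point $v_2$ that lies on no wall of $\Psi$. The roots vanishing at $v_2$ are exactly those of $\Phi_\D$, so $W_\D$ is the stabilizer of $v_2$ in $W$. Let $xC$ be the chamber whose closure contains $v_2$ and on which $\Phi_\D^+$ is positive. Then $x\in\cX$, and $x\i\D=\D_K$ for some $K$ with $W_K$ finite. The closure of $xC$ also contains $v_1$.

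If $\b\in\Psi$ is positive at $x$, then $\b(v_1)\ge0$. By \eqref{mono}, $\b(gv_1)>0$, so $\b$ is positive at $gx$. Apply this to all the roots $g^{-j}\b$. We find that, along the sequence $(g^jx)_{j\in\ZZ}$, a root of $\Psi$ can change sign only from negative to positive. It does change sign, because $g$ is positive. The roots of $\Theta$ stay positive along the sequence. Thus no wall is crossed twice. This means that $x\i gx$ is straight, with $\Psi_{x\i gx}=x\i\Psi$ and $\Theta_{x\i gx}=x\i\Theta$. Finally, $x\i gx$ stabilizes $\D_K$.
\end{proof}

\begin{prop}\label{finite}
For every frame $\s$, the set $G_\s\backslash\cX_\s$ is finite.
\end{prop}

\begin{proof}
We may assume that $\s=\s(y,K)$. The coset $G_\s x$ is determined by $x\i\s$. So it suffices to show that $x\i\s$ takes finitely many values for $x\in\cX_\s$. Choose $n\ge1$ such that $y^n\in N$ and $y^n$ fixes $\D_K$ pointwise.

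The number of walls between $x$ and $y^{nj}x$ is the sum of the shifts of $y^{nj}$, which is $nj\ell(y)$ for $j\ge0$. So $y'=x\i y^nx$ is straight of length $n\ell(y)$, and $x\i(\Psi_y,\Theta_y)=(\Psi_{y'},\Theta_{y'})$. Elements of a given length have finitely many images in $GL(E)$. This deals with the first two entries of $x\i\s$.

Let $s\in K$, and suppose that $x\i\a_s$ dominates a positive root $x\i\b$ with $\b\neq\a_s$. For every $j$, the root $\a_s$ is negative at $y^{nj}s$, and hence so is $\b$. The only wall between $y^{nj}s$ and $y^{nj}$ is that of $\a_s$. So $\b$ is negative at every $y^{nj}$, that is, $-\b\in\Theta_y$. This is impossible, since $\b$ is positive at $x$. By \S\ref{roots}(b), $x\i\D_K$ lies in a fixed finite set.
\end{proof}

\section{Character formulas}

\subsection{}\label{orient} For $b\in\tW(1)$, let $O_b$ be the set of roots that are negative at $b$. An \emph{orientation} is a subset $O\subseteq\Phi$ that is the pointwise limit of a sequence $O_{b_n}$. It contains exactly one root from each pair $\pm\a$.

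Let $M_O$ be a copy of $\kk[\tW(1)]$, with elements written $[f]$. For $x\in\tW(1)$, $\tau\in\Omega(1)$ and $s\in S(1)$, put
$$[x]T_\tau=[x\tau],\qquad [x]T_s=\begin{cases}[xs],&\text{if }x\a_s\notin O;\\ [xc_s],&\text{if }x\a_s\in O.\end{cases}$$
If $O=O_b$, the map $\theta_b:[x]\mapsto T_{b\i x}$ identifies these formulas with those of the right regular module. Any single computation involves finitely many roots. Hence $M_O$ is a right $\tH$-module for every orientation $O=\lim O_{b_n}$, and for fixed $u\in M_O$ and $h\in\tH$ we have
\begin{equation}\label{local}
\theta_{b_n}(uh)=\theta_{b_n}(u)h\qquad\text{for }n\gg0.
\end{equation}
The stabilizer of $O$ acts on $M_O$ by left multiplication, and this action commutes with $\tH$.

To compute $[x]T_w$, one reads a reduced expression of $w$ and obtains a \emph{folded gallery} of type $w$ starting at $x$. At a position $x'$, the letter $s$ does one of two things. If $-x'\a_s\in O$, the gallery \emph{crosses} the root $-x'\a_s$, to its positive side. If $x'\a_s\in O$, the gallery \emph{folds} at the root $x'\a_s$ and stays where it is. No wall is crossed twice, so the chambers visited form a minimal gallery.

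We denote the endpoint in $\tW$ by $x\star w$. This defines a right action of the monoid $(\tW,*)$. For $O=O_b$ we have $b\i(x\star w)=(b\i x)*w$, and each crossing increases the distance from $b$ by one. In general, $[x]T_w=c[x'']$, where $x''$ lifts $x\star w$ and $c\in\kk[Z]$ is the product of the elements $x'c_s{x'}\i$ over the folds.

\subsection{} We call a root $x\a_s$ \emph{live} for a character $\chi$ of $Z$ if $\chi(xc_sx\i)\neq0$. By the conditions on the $c_s$, this depends only on the root and on $\chi$, and the notion is $\tW(1)$-equivariant. For $z\in Z$ we have $c_s=c_{zsz\i}=c_s\,(s\i zs)z\i$. So $s$ fixes $\chi$ whenever $\a_s$ is live for $\chi$.

Let $\s=(\Psi,\Theta,\D)$ be a frame. Let $e_\s$ be the sum of the $e_\chi$ such that every root of $\D$ is live for $\chi$. It is central in $\kk[G_\s]$. We put
$$A_\s=e_\s\kk[G_\s],\qquad A_\s^+=e_\s\kk[G_\s^+].$$
For the $0$-Hecke algebra, $e_\s=1$. We also put
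$$O_\s=\Psi\cup\Phi_\D^+\cup-(\Theta\smallsetminus\Phi_\D).$$
This is an orientation. Indeed, if $\s=\s(y,K)$, then $y$ commutes with $w_K$ in $\tW$, and Proposition \ref{straight}(1) shows that $O_\s=\lim O_{b_n}$ with $b_n=(w_Ky^n)\i$.

Let $P_\s\subseteq M_{O_\s}$ be the submodule generated by the $e_\s[x]$ with $x\in\cX_\s$. It is an $(A_\s,\tH)$-bimodule. A folded gallery that leaves $\cX_\s$ never returns. So the elements of $P_\s$ supported outside $\cX_\s$ form a sub-bimodule. The quotient $Q_\s$ is identified with $e_\s\kk[\cX_\s]$. By Proposition \ref{finite}, it is a free left $A_\s$-module of finite rank.

For a finite dimensional $\tH$-module $V$ and a finite dimensional $A_\s$-module $\rho$, we define
$$r_\s(V)=\Hom_{\tH}(P_\s,V),\qquad \pi_{\s,\rho}=\rho\otimes_{A_\s}Q_\s.$$
Translation by $\tW(1)$ identifies these constructions for the different frames of a stratum.

\subsection{}\label{std} Let $(y,K)$ be a standard pair and $\s=\s(y,K)$. The idempotent $e_K=e_\s$ depends only on $K$. Fix lifts $s_1,\dots,s_l$ of the letters of a reduced expression of $w_K$, and put
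$$t_{y,K}=(e_Kc_{s_1}\cdots c_{s_l})\i\,T_{s_1}\cdots T_{s_l}T_y.$$
The inverse is taken in the ring $e_K\kk[Z]$, which commutes with the $T_{s_i}$. For the $0$-Hecke algebra, $t_{y,K}=(-1)^{\ell(w_K)}T_{w_Ky}$.

\begin{lem}\label{rep}
Let $e\in e_K\kk[Z]$ be an idempotent commuting with $y$. Then $et_{y,K}$ represents $(eP_\s,y)$, with $u=e[1]$.
\end{lem}

\begin{proof}
We have $[1]T_{s_i}=[c_{s_i}]$ and $[1]T_y=[y]$. This gives (i).

Let $x\in\cX_\s$. Only finitely many roots of $\Psi_y$ are positive at $1$ and negative at $x$, and for $n\gg0$ they are all negative at $y^{-n}$. A minimal gallery from $y^{-n}$ to $x$ then crosses roots of $\Psi_y$ only to their positive side. So
\begin{equation}\label{reach}
[y^{-n}]T_{y^nx}=[x]\qquad\text{for }n\gg0.
\end{equation}
This gives (ii).

Finally, $(et_{y,K})^n\in\kk[Z]T_{w_Ky^n}e$, where we lift $w_K$ to $s_1\cdots s_l$. For $b_n=(w_Ky^n)\i$ we have $\theta_{b_n}(u)=T_{w_Ky^n}e$. So (iii) follows from \eqref{local}.
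\end{proof}

By Lemma \ref{shift}(1), $r_\s(V)\cong V^{t_{y,K}}$. In particular $r_\s(V)$ is finite dimensional and $r_\s$ is exact. It therefore induces a map $R(\tH)\to R(A_\s)$.

The next result reduces an arbitrary monomial to a standard pair.

\begin{prop}\label{reduce}
Suppose that $m=e_\chi T_w$ is not nilpotent. Then there are a frame $\s$, an element $y\in G_\s^+$ fixing $\chi$, and a scalar $a\in\kk^\times$, such that $e_\chi e_\s=e_\chi$ and $m$ represents $(e_\chi P_\s,ay)$.
\end{prop}

\begin{proof}
\emph{Step 1: the limit orientation.} Since $m^2\neq0$, the element $w$ fixes $\chi$. So $m^n=a_ne_\chi T_{w_n}$, where $a_n\neq0$ and $w_n$ lifts the $n$-th Demazure power of $w$. Since $m^n=m^ne_\chi$, the element $w_n$ fixes $\chi$ too.

By \eqref{suffix}, the sets $I(w_n)$ increase with $n$. Hence the sets $O_n=O_{w_n\i}=\{\a;\ w_n\a<0\}$ converge to an orientation $O$. In $M_O$ write $[1]T_w=c[y]$, with $c\in\kk[Z]$ and $y\in\tW(1)$. There is $n_0$ such that, for $n\ge n_0$, the folded gallery of type $w$ from $1$ is the same for $O_n$ and for $O$. For such $n$,
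$$T_{w_n}T_w=T_{w_n}cT_y,\qquad w_{n+1}\in Zw_ny,\qquad \ell(w_{n+1})=\ell(w_n)+\ell(y).$$
It follows that $a=\chi(c)$ is nonzero, that $y$ is straight and fixes $\chi$, and that $O_{n+1}=y\i O_n$. In particular $yO=O$.

Put $u=e_\chi[1]$ and $P=\bigcup_ny^{-n}u\tH$. Then $um=ayu$. Also $\theta_{w_n\i}(u)=T_{w_n}e_\chi=a_n\i m^n$. By \eqref{local}, $m$ represents $(P,ay)$.

\emph{Step 2: the frame.} Put $\Psi=\Psi_y$ and $\Theta=\Theta_y$. For $n\ge n_0$ and $j\ge0$, there is a minimal gallery from $w_n\i$ to $y^j$ that passes through $1$. So every root of $\Psi$ that is negative at $1$ lies in $O$. Since $O$ is $y$-stable, $\Psi\subseteq O$.

For $n\ge n_0$, the finite sets $\Theta\cap O_n=\Theta\cap I(w_n)$ increase, and each is the image of the previous one under $y\i$. So they all equal $D=\Theta\cap O$. Thus $D$ is finite and $y$-stable.

The folded gallery of type $w$ from $1$ to $y$ stays in the cell of $y$. It crosses only roots of $\Psi$, and it folds only at roots of $\Psi\cup D$. Let $\D$ be the set of all $\langle y\rangle$-translates of those roots of $D$ at which it folds. This is a finite $y$-stable set of bounding roots. By Proposition \ref{straight}(1), each root of $\Phi_\D^+$ is a nonnegative combination of $\D$. So it is negative at $w_n\i$, and $\Phi_\D^+\subseteq D$. Hence $W_\D$ is finite. By Proposition \ref{straight}(2), applied to $g=y$, the triple $\s=(\Psi,\Theta,\D)$ is a frame. Clearly $y\in G_\s^+$.

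\emph{Step 3: $O=O_\s$.} We must show that $D\subseteq\Phi_\D^+$. All the roots at which the above gallery crosses or folds lie in $O_\s$. So it is also the folded gallery of type $w$ for $O_\s$. Since $y$ stabilizes $O_\s$, we get $1\star w_n=y^n$ for this orientation.

Fix $n\ge n_0$. Choose $b$ such that $O_b$ agrees with $O_\s$ on $D$ and on the roots involved in computing $1\star w_n$. Then $b\i*w_n=b\i y^n$ in $\tW$. By \eqref{suffix}, $D\subseteq I(w_n)\subseteq I(b\i y^n)$. Thus $D=y^nD\subseteq O_b$, and so $D\subseteq O_\s\cap\Theta=\Phi_\D^+$.

\emph{Step 4: conclusion.} Since $\chi(c)\neq0$, every root at which the gallery folds is live for $\chi$. Since $y$ fixes $\chi$, so is every root of $\D$. Hence $e_\chi e_\s=e_\chi$. The argument for \eqref{reach} applies to the cell of $y$ and gives $P=e_\chi P_\s$.
\end{proof}

\subsection{}\label{kappa} Fix a frame $\s$ in each stratum. For $g\in G_\s^+$, Proposition \ref{straight}(2) gives $x$ and $K$ with $x\,\s(x\i gx,K)=\s$. We choose them to depend only on the coset $Zg$, and put $\kappa(g)=t_{x\i gx,K}$. Extend $\kappa$ linearly to $\kk[G_\s^+]$. For $c\in\kk[Z]$ we have $\kappa(cg)=(x\i cx)\kappa(g)$. In particular $\kappa(f)=\kappa(e_\s f)$ for all $f$. Summing over the strata gives a linear map
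$$\kappa:A^+=\bigoplus_{\s\in\aleph}A_\s^+\longrightarrow\tH.$$
Each $\kappa(e_\chi g)$ is a monomial, and its square is zero if $g$ does not fix $\chi$. By Lemma \ref{rep},

(a) if $e\in e_\s\kk[Z]$ is an idempotent commuting with $g\in G_\s^+$, then $\kappa(eg)$ represents $(eP_\s,g)$.

Let $L$ be the span of the differences $m-m'$ of monomials with $m^n\equiv m'^{\,n}$ for $n\gg0$. It contains the nilpotent monomials.

\begin{thm}\label{char}
(1) Every element of $L$ is traceless.

(2) We have $\tH=L+\kappa(A^+)$.

(3) For $f\in A_\s^+$ and $\pi\in R(\tH)$, we have $\Tr(\kappa(f),\pi)=\Tr(f,r_\s\pi)$.
\end{thm}

\begin{proof}
(1) For $n\ge1$ we have $\Tr(m^n,V)-\Tr(m'^{\,n},V)=\sum_\lambda n_\lambda\lambda^n$, where the sum is over finitely many distinct $\lambda\in\kk^\times$ and $n_\lambda\in\kk$ is independent of $n$. If this vanishes for $n\gg0$, then every $n_\lambda$ is zero. So it vanishes for $n=1$.

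(2) The monomials span $\tH$. Let $m=e_\chi T_w$ be one that is not nilpotent. By Proposition \ref{reduce}, after translating to the chosen frame, $m$ represents a pair $(e_{\chi'}P_\s,ag)$ with $g\in G_\s^+$ fixing $\chi'$. By (a), $a\kappa(e_{\chi'}g)$ represents the same pair. By Lemma \ref{shift}(2), their difference lies in $L$.

(3) By linearity we may take $f=e_\s g$. Then apply (a) and Lemma \ref{shift}(1), noting that $\Tr(m,V)=\Tr(m,V^m)$.
\end{proof}

\section{Representations of $\tH$}

\subsection{} We first show that $r$ is triangular on the standard modules.

\begin{prop}\label{tri}
Let $\s\in\aleph$ and let $\rho$ be a finite dimensional $A_\s$-module.

(1) We have $r_\s(\pi_{\s,\rho})\cong\rho$.

(2) There are only finitely many strata $\s'\neq\s$ with $r_{\s'}(\pi_{\s,\rho})\neq0$, and each of them has smaller size than $\s$.
\end{prop}

\begin{proof}
Take a frame $\s=\s(y,K)=(\Psi,\Theta,\D)$ in the stratum, and let $\star$ refer to $O_\s$. Let $\s'=\s(y',K')$, and put $t'=t_{y',K'}$ and $w'=w_{K'}y'$. We have
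$$\pi_{\s,\rho}=\bigoplus_{x\in G_\s\backslash\cX_\s}\rho\otimes[x].$$
The element $t'$ sends the summand of $x$ into the summand of $x\star w'$ if $x\star w'\in\cX_\s$, and to zero otherwise. So $(\pi_{\s,\rho})^{t'}$ lies in the sum of the summands indexed by the periodic points of the partial map $x\mapsto x\star w'$ on the finite set $G_\s\backslash\cX_\s$.

Let $x$ represent a periodic point. The $j$-th Demazure power of $w'$ is $w_{K'}y'^{\,j}$. Replacing $y'$ by a power does not change $\s'$. So we may assume that $x\star w'=gx$ with $g\in G_\s\cap N$.

For $s\in K'$ we have $w'*s=w'$. Hence $gx\star s=gx$, and so $x\star s=x$. Therefore
\begin{equation}\label{stall}
x\D_{K'}\subseteq O_\s\qquad\text{and}\qquad x\star y'=gx.
\end{equation}

We claim that the folded gallery of type $y'$ from $x$ to $gx$ has no folds. It stays in $\cX_\s$. So the roots at which it crosses or folds form a finite subset $F$ of $\Psi\cup\Phi_\D^+$. It crosses roots of $\Psi$ only to their positive side, so all the shifts of $g$ are nonnegative. Thus $g^j\b\le\b$ on $U$ for $\b\in\Psi$ and $j\ge0$. Moreover $g$ permutes $\Phi_\D^+$.

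Choose $b$ with $F\cup\Phi_\D^+\subseteq O_b$. Then $g^jF\subseteq O_b$ for all $j\ge0$. So all the translates of our gallery by these $g^j$ are folded galleries for $O_b$. If the gallery has $l$ crossings, we obtain
$$\ell(b\i x)+jl=\ell\bigl((b\i x)*y'^{\,j}\bigr)\ge j\,\ell(y')\qquad\text{for all }j\ge0.$$
Hence $l=\ell(y')$, which proves the claim.

It follows that $xy'x\i=g$ in $\tW$. So $x\Psi_{y'}$ is the union of the chains of $\s$ on which $g$ has nonzero shift, and $x\Theta_{y'}$ consists of the roots outside $\pm x\Psi_{y'}$ that are positive at $x$. Thus $\s'$ is determined by $x$, by a set of chains of $\s$, and by $K'$. We may take $x$ from a fixed finite set of representatives. This leaves finitely many possibilities for $\s'$.

If some chain does not occur, then $\s'$ has fewer chains than $\s$. Otherwise $x\Psi_{y'}=\Psi$ and $x\Theta_{y'}=\Theta$. By \eqref{stall}, $x\D_{K'}\subseteq\Theta\cap O_\s=\Phi_\D^+$. The roots of $x\D_{K'}$ are simple for the chamber $xC$, on which $\D$ is positive. So none of them is a positive combination of two or more roots of $\D$, and $x\D_{K'}\subseteq\D$. Therefore either $\s'$ has smaller size than $\s$, or $x\s'=\s$. This proves (2).

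Now take $(y',K')=(y,K)$. The last alternative must hold, so $x\in G_\s$. Thus the class of $1$ is the only possible periodic point, and $\dim r_\s(\pi_{\s,\rho})\le\dim\rho$. On the other hand, sending $\xi\in\rho$ to the homomorphism $P_\s\to Q_\s\to\pi_{\s,\rho}$ given by $u\mapsto\xi\otimes u$ defines an injective $A_\s$-linear map $\rho\to r_\s(\pi_{\s,\rho})$. This proves (1).
\end{proof}

\subsection{}\label{pfA} Proof of Theorem \ref{A}.

Suppose that $r(\pi)=0$ and $\pi\neq0$. The target of $r$ is torsion-free. So we may assume that the coefficients of $\pi$ in the basis of simple modules have greatest common divisor $1$. By Theorem \ref{char}, the character of $\pi$ vanishes on $\tH$. By the linear independence of characters, all the coefficients vanish in $\kk$, which is a contradiction. Hence $r$ is injective.

By Proposition \ref{tri}, $r(\pi_{\s,\rho})$ is the sum of $\rho$ and of finitely many terms at strata of smaller size. There are finitely many sizes. By induction on the size, the elements $r(\pi_{\s,\rho})$ with $\rho$ simple form a basis of $\bigoplus_\s R(A_\s)$. This completes the proof.

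In particular, for $\rho\in R(A_\s)$ there is a unique $\delta_{\s,\rho}\in R(\tH)$ such that $r_\s(\delta_{\s,\rho})=\rho$ and $r_{\s'}(\delta_{\s,\rho})=0$ for $\s'\neq\s$. It is a finite integral combination of standard modules.

\subsection{} We now decide when the standard modules span.

\begin{prop}\label{dich}
The set $\aleph$ is finite if and only if every irreducible component of $W$ is finite or affine. In that case $r$ is an isomorphism. In every other case, the standard modules of the $0$-Hecke algebra do not span $R(\tH)$.
\end{prop}

\begin{proof}
Suppose that all components are finite or affine. A power of a straight element $y$ is a translation on the affine factors and is trivial on the finite ones. Then $\Psi_y$ consists of the affine roots whose linear part is positive on this translation, so it takes finitely many values. The roots outside $\pm\Psi_y$ are those of a reflection subgroup of finite rank, which stabilizes $\Psi_y$. The set $\Theta_y$ corresponds to a chamber of this subgroup, and $\D_K$ to a set of walls of that chamber. The subgroup is transitive on its chambers, so $\aleph$ is finite. By Theorem \ref{A}, $r$ is then an isomorphism.

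Suppose that some component is neither finite nor affine. Then $W$ contains a nonabelian free group \cite{dlH}, so it has exponential growth. The lexicographically first reduced words form a regular language \cite{BH}, which is closed under taking consecutive subwords. Since the growth is exponential, a minimal deterministic automaton for this language has a useful state with two different cycles of the same length $l$. The $2^n$ products of $n$ of these two words represent distinct straight elements of length $nl$.

If $\aleph$ were finite, then by Proposition \ref{finite} only finitely many frames would have $1$ in their cell. Every straight element lies in one of these cells. By \S\ref{chains}, the number of chambers of a cell within distance $n$ of $C$ is bounded by a polynomial in $n$. This is a contradiction, so $\aleph$ is infinite.

Finally, every $t_{y,K}$ is nonzero on the character $T_w\mapsto(-1)^{\ell(w)}$ of the $0$-Hecke algebra. So its image under $r$ has a nonzero component at every stratum. If $\aleph$ is infinite, this character is therefore not a combination of standard modules.
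\end{proof}

\begin{rmk}
Let $\tH$ be the affine $0$-Hecke algebra of \cite{HN1}, and use the notation of that paper. Translate a frame so that its Newton point is dominant and its cell is the $J$-alcove $C_J$. In this way the strata become the classes of pairs $(J,\Gamma)$ of \cite[\S4.3]{HN1}. Every such pair occurs, by Proposition \ref{straight} applied to a translation in $X^+(J)$. The group $G_\s$ is $\Omega_J(\Gamma)$, and $x\in G_\s$ is positive exactly when $\langle\nu_x,\a^\vee\rangle>0$ for all $\a\in R^+\smallsetminus R_J$.
\end{rmk}

\section{The trace map}

\subsection{}\label{pfB} Proof of Theorem \ref{B}.

By Theorem \ref{char}, the forms $\Tr(h,-)$ with $h\in\tH$ are exactly the forms
$$\Tr(\kappa(f),-)=\sum_\s\Tr(f_\s,r_\s(-)),\qquad f=(f_\s)\in A^+.$$
The value of this form at $\delta_{\s,\rho}$ is $\Tr(f_\s,\rho)$. Since $\delta_{\s,\rho}$ is a combination of standard modules, the theorem follows. We record a consequence:

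(a) $\kappa(f)$ is traceless if and only if each $f_\s$ has trace zero on all finite dimensional $A_\s$-modules.

\begin{rmk}
For an affine $0$-Hecke algebra, the $\delta_{\s,\chi}$ with $\chi\in\Omega_J(\Gamma)^\vee$ form a basis of $R(\tH)$. So $F$ is a trace if and only if, for each $\s=(J,\Gamma)$, the function $\chi\mapsto F(\delta_{\s,\chi})$ is a linear combination of the functions $\chi\mapsto\chi(x)$ with $x\in\Omega_J(\Gamma)$ positive.
\end{rmk}

\subsection{} To find the kernel, we need the analogous result for the groups $G_\s$. In this section $q$ denotes a power of $p$ if $p>0$, and $q=1$ if $p=0$.

\begin{lem}\label{group}
Let $G$ be a finitely generated virtually abelian group. An element $f\in\kk[G]$ has trace zero on all finite dimensional modules if and only if $f^q\in[\kk[G],\kk[G]]$ for some $q$.
\end{lem}

\begin{proof}
Sufficiency follows from \S\ref{dem}. For necessity, let $\Lambda$ be a free abelian normal subgroup of finite index, written additively. Replace $f$ by a suitable $f^q$ and work modulo commutators. We may then assume that $f=\sum a_ig_i$, where the $g_i$ are pairwise nonconjugate and the order $d_i$ of $g_i$ in $G/\Lambda$ is invertible in $\kk$. We must show that all $a_i$ are zero.

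Let $i\neq j$. Let $h$ run over representatives of $G/\Lambda$, and suppose that $hg_jh\i=\lambda g_i$ with $\lambda\in\Lambda$. Then $\lambda\notin(1-g_i)\Lambda$, since $g_i$ and $g_j$ are not conjugate. The torsion of $\Lambda/(1-g_i)\Lambda$ is killed by $d_i$. Indeed, a representative $\mu$ of a torsion class satisfies $\sum_{l=0}^{d_i-1}g_i^l\mu=0$, and hence $d_i\mu\in(1-g_i)\Lambda$. So there is a positive integer $n$, invertible in $\kk$, with $\lambda\notin(1-g_i)\Lambda+n\Lambda$. We may choose one $n$ for all the finitely many triples $(i,j,h)$.

In the finite group $G/n\Lambda$, the $g_i$ are then pairwise nonconjugate, and their orders are invertible in $\kk$. By Brauer's theorem (ordinary character theory if $p=0$), the irreducible characters span the functions on such classes. Hence all $a_i$ vanish.
\end{proof}

\subsection{} Proof of Theorem \ref{C}.

We first show that

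(a) $\kappa$ maps $\kk[G_\s^+]\cap[\kk[G_\s],\kk[G_\s]]$ into $L$.

This intersection is spanned by the elements $g-g'$ with $g\in G_\s^+$ and $g'=hgh\i$, $h\in G_\s$. We have
$$\kappa(g)-\kappa(g')=\sum_\chi\bigl(\kappa(e_\chi g)-\kappa(e_{h\chi}g')\bigr),$$
where $\chi$ runs over the characters with $e_\chi e_\s=e_\chi$. If $g$ does not fix $\chi$, both monomials in the bracket have square zero. If $g$ fixes $\chi$, they represent the pairs $(e_\chi P_\s,g)$ and $(e_{h\chi}P_\s,g')$ by \S\ref{kappa}(a). These pairs are isomorphic via $h$. So (a) follows from Lemma \ref{shift}(2).

Let $h\in\tH$ be traceless. By Theorem \ref{char}, $h\in L+\kappa(f)$ for some $f=(f_\s)\in A^+$, and $\kappa(f)$ is traceless. Recall that $A_\s$ is a direct factor of $\kk[G_\s]$. By \S\ref{pfB}(a) and Lemmas \ref{va} and \ref{group}, for each $\s$ some $f_\s^q$ is a sum of commutators in $\kk[G_\s]$.

If $p=0$, then $q=1$, and (a) gives $h\in L$. Together with Theorem \ref{char}(1), this proves part (1).

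Let $p>0$, and let $L_p$ be the set of elements of $\tH$ having a $p^n$-th power in $[\tH,\tH]$ for some $n$. By \S\ref{dem}, it is a subspace of traceless elements that contains $L$, and the $p$-th power map induces an injective additive map on $\tH/L_p$. For $g\in G_\s^+$, both $\kappa(g)^q$ and $\kappa(g^q)$ represent $(P_\s,g^q)$. By Lemma \ref{shift}(2), they agree modulo $L_p$. Write $f_\s=\sum a_gg$ with $g\in G_\s^+$. Then
$$\kappa(f_\s)^q\in\kappa\Bigl(\sum a_g^qg^q\Bigr)+L_p.$$
The element $\sum a_g^qg^q$ lies in $\kk[G_\s^+]$ and is congruent to $f_\s^q$ modulo commutators. By (a), $\kappa(f_\s)^q\in L_p$. Hence $\kappa(f_\s)\in L_p$ for every $\s$, and $h\in L_p$. This proves part (2).

\subsection{} For $0$-Hecke algebras the result can be made explicit. Call two standard pairs $(y,K)$ and $(y',K')$ \emph{equivalent} if there are $x\in\tW$ and $q$ such that $x\,\s(y',K')=\s(y,K)$ and $xy'^{\,q}x\i=y^q$.

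\begin{cor}\label{basis}
Let $\tH$ be a $0$-Hecke algebra. The elements $T_{w_Ky}$, one for each equivalence class of standard pairs, form a basis of the cocenter modulo the kernel of the trace map.
\end{cor}

\begin{proof}
Here $A_\s=\kk[G_\s]$. Call $g,g'\in G_\s^+$ equivalent if $g^q$ and $g'^{\,q}$ are conjugate in $G_\s$ for some $q$. By Lemma \ref{group}, an element $\sum a_gg\in A_\s^+$ has zero traces if and only if the $a_g$ sum to zero over each equivalence class. By Proposition \ref{straight}(2), these classes, for all $\s\in\aleph$, correspond bijectively to the equivalence classes of standard pairs. By Lemmas \ref{rep} and \ref{shift}(1), $\Tr(t_{y,K},\pi)=\Tr(y,r_{\s(y,K)}\pi)$. Now apply Theorem \ref{B}.
\end{proof}

\subsection{} We call a stratum \emph{rigid} if $\Psi=\emptyset$. The rigid strata are those of the pairs $(1,K)$, so there are finitely many. We call a finite dimensional simple module \emph{rigid} if $T_w$ annihilates it for $\ell(w)\gg0$. Thus a simple module is supersingular exactly when it and its twist by $\iota$ are both rigid.

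\begin{prop}\label{rigid}
(1) The rigid simple modules are the $\pi_{\s,\rho}$ with $\s$ rigid and $\rho$ simple.

(2) An element $\pi\in R(\tH)$ is a combination of rigid simple modules if and only if $r_\s\pi=0$ for all nonrigid $\s$.

(3) An element $\pi\in R(\tH)\otimes\kk$ is a combination of rigid simple modules if and only if $\Tr(t_{y,K},\pi)=0$ for all standard pairs with $\ell(y)>0$.

(4) Let $\s=\s(1,K)$, let $\rho$ be simple, and let $\chi$ be a character of $Z$ occurring in $\rho$. Then $\pi_{\s,\rho}$ is supersingular if and only if $\{s\in S\smallsetminus K;\ \chi(c_s)\neq0\}$ generates a finite group.
\end{prop}

\begin{proof}
Let $\s=\s(1,K)$, so that $\cX_\s=\Omega(1)$. On the summand $\rho\otimes[x]$ of $\pi_{\s,\rho}$, the element $T_s$ acts invertibly, as $c_s$, if $x\a_s\in\D_K$. Otherwise it acts by zero. So $T_w$ acts by zero when $\ell(w)>\ell(w_K)$. Different summands have different sets of invertible $T_s$, and $\Omega(1)$ permutes the summands transitively. If $\rho$ is simple, it follows that $\pi_{\s,\rho}$ is simple and rigid.

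Since $t_{y,K}^n\in\tH T_{y^n}$, the element $t_{y,K}$ is nilpotent on a rigid module when $\ell(y)>0$. This gives the necessity in (2) and (3).

Conversely, let $\pi$ be as in (2) or (3). A stratum of smaller size than a rigid one is rigid. By Proposition \ref{tri}, there is a combination $\pi'$ of rigid standard modules with $r_\s\pi'=r_\s\pi$ for every rigid $\s$. In case (2), $r(\pi-\pi')=0$, so $\pi=\pi'$. In case (3), the character of $\pi-\pi'$ vanishes on $\kappa(A^+)$. By Theorem \ref{char} it vanishes on $\tH$, and again $\pi=\pi'$. This proves (2) and (3). Taking for $\pi$ a rigid simple module proves (1).

For (4), restrict $\pi_{\s,\rho}$ to the subalgebra generated by $Z$ and the $T_s$. We get a direct sum of $\Omega(1)$-conjugates of one character. This character is $\chi$ on $Z$, and it sends $T_s$ to $\chi(c_s)$ for $s\in K$ and to $0$ for $s\notin K$. Its twist by $\iota$ is nonzero on $T_s$ exactly when $s\notin K$ and $\chi(c_s)\neq0$. The twist vanishes on all sufficiently long $T_w$ if and only if these $s$ generate a finite group.
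\end{proof}

\begin{rmk}
For affine $W$, the two finiteness conditions say that neither $K$ nor the set in (4) contains an irreducible component of $S$. This is the description of the supersingular modules found by Ollivier \cite{O} and Vign\'eras \cite{V3}.
\end{rmk}

\subsection{} Proof of Theorem \ref{D}.

Twisting by $\iota$ permutes the simple modules. So part (1) follows from Proposition \ref{rigid}(3), applied to $\pi$ and to its twist.

For part (2), let $V$ be a finite dimensional simple module. If $V$ is rigid and $y$ is straight of positive length, then $T_y^n=T_{y^n}$ annihilates $V$ for $n\gg0$. Conversely, suppose that all such $T_y$ are nilpotent on $V$. Then so are the $t_{y,K}$ with $\ell(y)>0$, because $t_{y,K}^n\in\tH T_y^n$. Hence $r_\s(V)=0$ for all nonrigid $\s$, and $V$ is rigid by Proposition \ref{rigid}(2). Applying this to $V$ and to its twist completes the proof.

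\begin{thebibliography}{JKLO}

\bibitem[A]{A} N. Abe, \emph{Modulo $p$ parabolic induction of pro-$p$-Iwahori Hecke algebra}, J. Reine Angew. Math. 749 (2019).

\bibitem[AB]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[ABK+]{ABK} J. Ara\'ujo, W. Bentz, M. Kinyon, J. Konieczny, A. Malheiro and V. Mercier, \emph{Conjugacy in abstract semigroups, transformation and diagram monoids, and conjugacy growth}, arXiv:2301.04252.

\bibitem[BH]{BH} B. Brink and R. B. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. 296 (1993).

\bibitem[CH]{CH} D. Ciubotaru and X. He, \emph{Cocenters and representations of affine Hecke algebras}, arXiv:1409.0902.

\bibitem[DS]{DS} C. Defant and D. Searles, \emph{$0$-Hecke modules, domino tableaux, and type-$B$ quasisymmetric functions}, arXiv:2404.04961.

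\bibitem[Dy]{Dy} M. Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra 135 (1990).

\bibitem[Fu]{Fu} X. Fu, \emph{Coxeter groups, imaginary cones and dominance}, Pacific J. Math. 262 (2013).

\bibitem[dlH]{dlH} P. de la Harpe, \emph{Groupes de Coxeter infinis non affines}, Exposition. Math. 5 (1987).

\bibitem[He15]{He15} X. He, \emph{Centers and cocenters of $0$-Hecke algebras}, arXiv:1502.02183.

\bibitem[He26]{He26} X. He, \emph{Modular representations of reductive $p$-adic groups and the kernel of the trace map}, arXiv:2611.16847.

\bibitem[HN1]{HN1} X. He and S. Nie, \emph{Cocenters and representations of affine $0$-Hecke algebras}, arXiv:1502.02184.

\bibitem[HN2]{HN2} X. He and S. Nie, \emph{Cocenters and representations of pro-$p$ Hecke algebras}, arXiv:1605.03493.

\bibitem[HS]{HS} X. He and F. Schremmer, \emph{Cocenter of Hecke algebras of Kac-Moody groups}, arXiv:2609.12385.

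\bibitem[JKLO]{JKLO} W.-S. Jung, Y.-H. Kim, S.-Y. Lee and Y.-T. Oh, \emph{Weak Bruhat interval modules of the $0$-Hecke algebra}, Math. Z. 301 (2022).

\bibitem[Kr]{Kr} D. Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. 3 (2009).

\bibitem[LM]{LM} D. Lind and B. Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem[Ma]{Ma} T. Marquis, \emph{Cyclically reduced elements in Coxeter groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem[O]{O} R. Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory 8 (2014).

\bibitem[Ra]{Ra} A. Ram, \emph{Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux}, arXiv:math/0601343.

\bibitem[Sc]{Sc} N. A. Schmidt, \emph{Generic pro-$p$ Hecke algebras}, arXiv:1801.00353.

\bibitem[V1]{V1} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. 152 (2016).

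\bibitem[V3]{V3} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group III}, J. Inst. Math. Jussieu 16 (2017).

\end{thebibliography}

\end{document}
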